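\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{{\mathbb P}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\sca}{\mathscr{A}}
\newcommand{\scu}{\mathscr{U}}
\newcommand{\scm}{\mathscr{M}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\sEnd}{\mathscr{E}nd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Stable sheaves of rank $n$ on $\mathbb P^n$]{Stable reflexive sheaves of rank $n$ on $\mathbb{P}^n$ and their hyperplane sections}
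\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list, for every $n\geq 3$, the stable reflexive sheaves of rank $n$ on $\p^n$ whose restriction to a general hyperplane is not stable. For $n=3$ this settles the case $c_2=3$ of the theorem of Ein, Hartshorne and Vogelaar, which Coand\u{a} had settled for vector bundles. For $n\geq 4$ the exceptions are, up to twist and duality, the cotangent bundle, its elementary transforms along a hyperplane, three sheaves on $\p^4$ and one bundle on $\p^5$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$, and stability means slope stability. By Barth \cite{ba}, and Hartshorne \cite{ha} for reflexive sheaves, a stable sheaf of rank 2 on $\p^3$ remains stable on a general plane unless it is a twisted nullcorrelation bundle. Maruyama \cite{ma} proved that semistability on $\p^n$ survives restriction to a general hyperplane when the rank is less than $n$. The tangent bundle shows that this fails in rank $n$.

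Sheaves of rank 3 on $\p^3$ were studied by Schneider \cite{sch}, for $c_1$ prime to 3, and by Ein, Hartshorne and Vogelaar \cite{ehv}, who left open the case $c_1=0$, $c_2=3$. Coand\u{a} \cite{co} solved that case for vector bundles. Together, the last two papers give the following result.

\begin{theorem}\label{T:known}
Let $E$ be a stable rank $3$ reflexive sheaf on $\p^3$, with $c_1=0$, whose restriction to a general plane is not stable. Assume that neither $E$ nor $E^\vee$ is an extension of a line bundle on a plane by $\Omega_{\p^3}(1)$.

\emph{(a) (Ein--Hartshorne--Vogelaar)} Either $c_2\in\{2,3\}$, or $E\simeq S^2N$ for a nullcorrelation bundle $N$.

\emph{(b) (Coand\u{a})} Suppose that $c_2=3$ and that $E$ is locally free. Then $E$ or $E^\vee$ is either the Schwarzenberger bundle with $c_3=6$, or a member of an explicit family of bundles with $c_3=2$. Both cases occur.
\end{theorem}

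The Schwarzenberger bundle in question is the cokernel of the map $3\sco(-2)\to 6\sco(-1)$ that multiplies binary quadrics by a binary cubic. We remove the hypothesis of local freeness and, at the same time, solve the problem in all dimensions and for all Chern classes. Write $\p^n=\p(V)$ and $Q:=\T_{\p^n}(-1)$.

\begin{theorem}\label{T:main}
Let $E$ be a stable reflexive sheaf of rank $n$ on $\p^n$, $n\geq 3$. The restriction of $E$ to a general hyperplane fails to be stable if and only if, up to twist, duality and a linear change of coordinates, one of the following holds$\,:$
\begin{enumerate}
\item[(1)] $E\simeq\Omega_{\p^n}(1)$.
\item[(2)] $c_1=0$, $c_2=c\geq 2$ and, for some hyperplane $H_0$, there is an exact sequence
\[
0\lra\Omega_{\p^n}(1)\lra E\lra\sco_{H_0}(1-c)\lra 0\,.
\]
\item[(3)] $n=3$, $c_1=0$ and either
\begin{enumerate}
\item[(i)] $c_2=2$, or
\item[(ii)] $c_2=3$ and $E$ is the Schwarzenberger bundle, or
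\item[(iii)] $c_2=3$ and $E$ is a vector bundle given by an extension
\[
0\lra 2\sco(-1)\lra E\lra\sci_C^2(2)\lra 0\,,
\]
where $C$ is a pair of skew lines $($all these bundles are projectively equivalent$)$, or
\item[(iv)] $c_2=4$ and $E\simeq S^2N$ for a nullcorrelation bundle $N$.
\end{enumerate}
\item[(4)] $n=4$, $c_1=2$, $c_2=3$ and either
\begin{enumerate}
\item[(i)] $E$ is the cokernel of the map $2\sco(-1)\to 6\sco$ given by the transpose of one of the matrices
\[
\begin{pmatrix}X_0&X_1&X_3&X_4&0&0\\ X_1&X_2&0&0&X_3&X_4\end{pmatrix},\quad
\begin{pmatrix}X_0&X_2&X_3&0&X_4&0\\ X_1&0&X_2&X_3&0&X_4\end{pmatrix},
\]
\item[(ii)] or $E$ is the cohomology bundle of the monad
\[
0\lra\sco\overset{\alpha}{\lra}{\textstyle\bigwedge^2}Q\overset{\wedge\beta}{\lra}\sco(1)\lra 0\,,
\]
where $\alpha=e_0\wedge e_1+e_2\wedge e_3$ and $\beta=e_0\wedge e_1-e_2\wedge e_3$.
\end{enumerate}
\item[(5)] $n=5$ and $E\simeq\bigwedge^2_0N:=\Ker(\bigwedge^2N\to\sco)$ for a nullcorrelation bundle $N$.
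\end{enumerate}
\end{theorem}

Thus local freeness is automatic in Theorem~\ref{T:known}(b), and Coand\u{a}'s family with $c_3=2$ is a single orbit of $\mathrm{PGL}(4)$. For $n\geq 6$ only (1) and (2) occur.

Most of the ``if'' part is immediate. In cases (1), (2) and (3)(iv), $E_H$ has a non-zero section. In case (3)(i) one has $\chi(E_H)=1$, so $E_H$ is not stable. Cases (3)(ii) and (3)(iii) turn out to be those of Theorem~\ref{T:known}(b). In case (5), if $s$ is a non-zero section of $N_H$, then $s\wedge s^\perp$ is a subsheaf of $E_H$ of rank 2 and degree 0. Case (4) is checked in Proposition~\ref{P:examples}.

For the ``only if'' part we differentiate a destabilizing subsheaf of $E_H$ with respect to $H$, as in the proof of the Grauert--M\"ulich theorem. The main point is that this differential has a kernel of rank at most 1 (Proposition~\ref{P:gauss}). If the subsheaf is a line bundle, this nearly determines $E_H$, and that suffices for $n\geq4$ (Section~\ref{S:line}).

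For $n=3$ one is left with an exact sequence found in \cite{ehv}, which singles out a line in the general plane. We combine the map $\mu$ of \cite[Remark~1.9]{co} with intersection theory on the surface of these lines, and deduce that $E^\vee$ is a family of nets of conics. These families can be classified directly, without monads or spectra (Section~\ref{S:three}).

If there is no destabilizing line bundle, we restrict the differential to smaller linear subspaces, in the spirit of \cite{ma}. This leaves only $n=4$ and $n=5$ (Sections~\ref{S:higher}--\ref{S:five}). The argument is an induction on $n$ in which ranks less than $n$ have to be carried along. We make no claim about ranks greater than $n$.

\vskip2mm\noindent
{\bf Notation.}\quad (i) $\p(V)$ is the space of lines in $V$. We denote by $e_0,\ldots,e_n$ a basis of $V$ and by $X_0,\ldots,X_n$ the dual basis. The hyperplane with equation $h$ is $H=\p(W)$. For a linear subspace $\Lambda$, $\Lambda^\vee\subset\p^{n\vee}$ is the set of hyperplanes containing it. For a point $x$, $x^\perp$ is the space of linear forms vanishing at $x$.

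(ii) $E_\Lambda$ is the restriction of $E$ to $\Lambda$, and $E(x)$ is its fibre at $x$. We put $\Omega(1):=\Omega_{\p^n}(1)$ and $\Theta:=\Omega_H(1)$, so that $\Omega(1)_H\simeq\sco_H\oplus\Theta$.

(iii) The \emph{hull} of a sheaf is its double dual. The \emph{rank} of a morphism is its rank at a general point.

\section{Preliminaries}\label{S:prelim}

We use freely the following facts (see \cite{hl}, \cite{oss}). Stability is an open condition. Restriction to a general hyperplane preserves reflexivity. One has $\mu_{\max}(\sHom(A,B))=\mu_{\max}(B)-\mu_{\min}(A)$. A non-zero map $A\to B$ of stable sheaves with $\mu(A)\geq\mu(B)$ induces an isomorphism of hulls. Finally, irreducible homogeneous bundles are stable \cite{um}; this applies to $\Omega(1)$, $S^aN$ and $\bigwedge^2_0N$.

\begin{remark}\label{R:lift}
If $E$ is reflexive on $\p^n$, then $\tH^1(E(l))=0$ for $l\ll0$. Hence, if $\tH^1(E_H(l))=0$ for all $l\leq l_0$, the same holds for $E$. If $\tH^1_*(E)=0$, then $\tH^0_*(E_H)=\tH^0_*(E)/h\tH^0_*(E)$, so the minimal free resolutions of $E$ and $E_H$ have the same shape.
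\end{remark}

\begin{lemma}\label{L:sub}
Let $K$ be a saturated subsheaf of $\Omega_{\p(W)}(1)$ of rank $\rho\geq1$, with $c_1(K)\geq-1$. Then $c_1(K)=-1$. If $\rho=1$, then $K\simeq\sco(-1)$ is embedded by $x\mapsto\omega(x,\cdot)$ for a skew form $\omega$ on $W$. If $\rho\geq2$, there is a subspace $D\subset W^\vee$ of dimension $\rho+1$ such that $K(x)=D\cap x^\perp$ for general $x$.
\end{lemma}

\begin{proof}
The stability of $\Omega_{\p(W)}(1)$ gives $c_1(K)=-1$, and the case $\rho=1$ follows. In general, $\det K\to\bigwedge^\rho W^\vee\otimes\sco$ is a linear map $W\to\bigwedge^\rho W^\vee$ with decomposable values. So the spaces $K(x)$ move in a linear subspace of the Grassmannian. They therefore contain a fixed space of dimension $\rho-1$, or lie in a fixed space of dimension $\rho+1$. For $\rho\geq2$ the first alternative is impossible, because $K(x)\subset x^\perp$.
\end{proof}

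\begin{lemma}\label{L:lift}
Let $E$ be reflexive on $\p^n$ with $\tH^0(E)=0$. Assume that, for general $H$, $\tH^0(E_H)\neq0$ and $\tH^1(E_H(l))=0$ for $l\leq-2$. Then $\h^1(E_H(-1))\geq1$. If equality holds, there is a non-zero morphism $\Omega(1)\to E$.
\end{lemma}

\begin{proof}
By Remark~\ref{R:lift}, $\tH^1(E(-1))$ injects into $\tH^1(E_H(-1))$. The kernel of $h\colon\tH^1(E(-1))\to\tH^1(E)$ is $\tH^0(E_H)\neq0$. In the case of equality, a generator of $\tH^1(E(-1))$ is therefore killed by all linear forms, and one applies $\Hom(-,E)$ to the Euler sequence.
\end{proof}

The proof of part (a) below is adapted from \cite[Remark~1.4]{co}.

\begin{lemma}\label{L:omega}
\emph{(a)} Let $F'\to F$ be an injection of a vector bundle into a reflexive sheaf of the same rank on a projective space. If $c_1(F)=c_1(F')+1$, the cokernel is a line bundle on a hyperplane.

\emph{(b)} Let $E$ be stable and reflexive on $\p^n$, of rank $2\leq r\leq n$, with $c_1\leq0$. If there is a non-zero map $\Omega(1)\to E$, then $E$ is a nullcorrelation bundle, or is as in Theorem~\emph{\ref{T:main}(1)} or \emph{(2)}.
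\end{lemma}

\begin{proof}
(a) The determinant is a linear form. It kills the cokernel, which is thus a sheaf of rank 1 on a hyperplane. By the depth lemma this sheaf satisfies Serre's condition $S_2$. So it is reflexive, hence invertible.

(b) Suppose that the kernel $K$ is non-zero. Lemma~\ref{L:sub} applies to $K$ and shows that the image has degree 0. By stability, $E$ is the hull of the image. No non-zero vector of $V$ annihilates $K$, since it would give a section of $E^\vee$. Hence $K\simeq\sco(-1)$ is given by a nondegenerate form, and $E$ is a nullcorrelation bundle.

If $K=0$, then either $c_1=-1$ and $E\simeq\Omega(1)$, or $c_1=0$ and the cokernel is some $\sco_{H_0}(1-c)$. In the latter case $c_2=c$ and $E^\vee=\Ker(Q\to\sco_{H_0}(c))$. Since $\tH^0(E^\vee)=0$, we get $c\geq2$.
\end{proof}

\begin{remark}\label{R:standard}
We recall the standard construction (see \cite[II.2]{oss}, and \cite[\S2]{cf} for its use over subvarieties of $\p^{n\vee}$). Let $\mathbb F\subset\p^n\times\p^{n\vee}$ be the incidence variety, with projections $p$ and $q$. The relative tangent bundle of $p$ restricts to $\Theta$ on $q^{-1}(h)=H$. Here $W^\vee$ is the tangent space of $\p^{n\vee}$ at $h$, and $\Theta(x)\subset W^\vee$ is that of $x^\vee$. Vector fields tangent to the fibres of $p$ act on the sections of $p^*E$.

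Let $E$ be stable and reflexive. A \emph{destabilizing family} is a flat family of non-zero proper saturated subsheaves $A\subset E_H$ with $\mu_{\min}(A)\geq\mu_{\max}(E_H/A)$. It is parametrized by an irreducible variety $U$, \'etale over $\p^{n\vee}$, which we shrink at will. If $E_H$ is not stable for general $H$, refine its Harder--Narasimhan filtration, at the geometric generic point, to a filtration with stable factors. Each proper non-zero step spreads out to a destabilizing family.

On a dense open subset $\mathbb F^\circ$ of $\mathbb F_U$, the assignment $(x,h)\mapsto A(x)\subset E(x)$ is a morphism $\gamma$ to a Grassmann bundle of $E$. Its differential along the fibres of $p$ is given on $H$ by
\[
\phi\colon\Theta\lra\sHom(A,E_H/A)\,,\qquad\phi(\theta)(\sigma)=\theta\sigma\bmod A\,.
\]
\end{remark}

\begin{lemma}\label{L:descent}
Let $Y\subset U$ be an irreducible locally closed subset whose image in $\p^{n\vee}$ lies on no line, and such that $\mathbb F_Y$ meets $\mathbb F^\circ$. Then $\gamma$ is not constant on the general fibre of $\mathbb F_Y\cap\mathbb F^\circ\to\p^n$.
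\end{lemma}

\begin{proof}
Otherwise $\gamma$ gives a rational section of the Grassmann bundle, that is, a saturated subsheaf $A'\subset E$. The hyperplanes containing a given subvariety of codimension 2 form at most a line. So, for general $h\in Y$, $H$ meets the singular loci of $E$ and $E/A'$ in codimension at least 2 in $H$. Then $A'_H$ and $A$ agree in codimension 1. Hence $\mu(A')=\mu(A)\geq\mu(E)$, which contradicts stability.
\end{proof}

\begin{proposition}\label{P:gauss}
For any destabilizing family and general $H$, the kernel of $\phi$ is $0$ or $\sco_H(-1)$. In particular, $\phi$ has rank at least $n-2$.
\end{proposition}

\begin{proof}
The target of $\phi$ is torsion free with $\mu_{\max}\leq0$, so Lemma~\ref{L:sub} applies to a non-zero kernel. Assume that the kernel has rank $\rho\geq2$. After shrinking $\mathbb F^\circ$, its fibre at every $(x,h)\in\mathbb F^\circ$ is $D_h\cap x^\perp$ and has dimension $\rho$, where $D_h\subset\T_hU$ depends only on $h$.

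Let $Y$ be an irreducible component of a fibre of $\gamma$. It lies over one point of $\p^n$, so we may regard it as a smooth subvariety of $U$. It has dimension $\rho$, and $\T_hY\subset D_h$ for all $h\in Y$. By Bertini's theorem, $Y\cap x^\vee$ is smooth and irreducible for general $x\in\p^n$. Its tangent spaces lie in $D_h\cap x^\perp$, so $\gamma(x,\cdot)$ is constant on it. This contradicts Lemma~\ref{L:descent}.
\end{proof}

\begin{remark}\label{R:ay}
If $y$ is a point of $\p^3$ or a line of $\p^4$, let $\sca_y$ be the cokernel of the map $\sco(-1)\to3\sco$ given by the equations of $y$. It is a stable reflexive sheaf of slope $1/2$, with $\sca_y^\vee\simeq\sca_y(-1)$ and $\tH^1_*(\sca_y)=0$. On $\p^3$ one has $\sca_y^\vee=\Ker(y\colon\Omega_{\p^3}(1)\to\sco)$.

Every reflexive sheaf $B$ on $\p^3$ or $\p^4$ that restricts to $\T_\Lambda(-1)$ on a general plane $\Lambda$ is of this form (cf. \cite[\S9]{ha}). \emph{Indeed}, $\tH^1_*(B_\Lambda)=\tH^1(B_\Lambda(-2))\simeq k$. On $\p^3$, the space $\tH^1(B(-2))$ injects into it. The image is isotropic for the Serre pairing, because $\tH^2(\sco_{\p^3}(-3))=0$, so it is zero. Thus $\tH^1_*(B)=0$ and Remark~\ref{R:lift} applies. The same remark then settles the case of $\p^4$.
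\end{remark}

\begin{lemma}\label{L:ranktwo}
Let $A$ and $B$ be stable rank $2$ reflexive sheaves on $\p^3=\p(W)$ with $\mu(A)\geq\mu(B)$, and let $\phi\colon\Omega_{\p^3}(1)\to\sHom(A,B)$ be a morphism.

\emph{(a)} If $\phi$ has rank at least $2$, then $A\simeq\sca_y(l)$ and $B\simeq\sca_{y'}(l)$ for some integer $l$ and points $y\neq y'$.

\emph{(b)} If $A=B$ is a nullcorrelation bundle, then $\phi$ has values in $\sco\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
(a) The determinant $f(\xi):=\det\phi(\xi)$ is a section of $S^2(\T_{\p^3}(-1))$ twisted by $c_1(B)-c_1(A)\leq0$. So it is a quadratic form on $W^\vee$, possibly zero.

Suppose that $f$ is irreducible. Choose a smooth point $\xi_0$ of $\{f=0\}$ whose plane $L_0$ avoids the singular points of $A$ and $B$. Choose a pencil $\xi_t$ transversal to $\{f=0\}$ at $\xi_0$. On the total space of the pencil, near $L_0$, $\phi(\xi_t)$ is a map of vector bundles whose determinant vanishes simply along $L_0$. Hence $\phi(\xi_0)\colon A_{L_0}\to B_{L_0}$ has rank 1 at every point. Then $B_{L_0}$ splits, and so does $B$ by Remark~\ref{R:lift}, a contradiction.

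Thus $f$ is divisible by some non-zero $y\in W$. The restriction of $\phi$ to $\sca_y^\vee\subset\Omega_{\p^3}(1)$ is non-zero. At a general point its values form a linear space of maps of rank at most 1, so they have a common image or a common kernel. Replacing $(A,B)$ by $(B^\vee,A^\vee)$ if necessary, we may assume the former. The common image defines a saturated subsheaf $\sco(l)\subset B$, and $\phi$ gives a non-zero map $A\to\sca_y(l)$. Since $l+\frac12\leq\mu(B)\leq\mu(A)$, this map is an isomorphism and $\mu(A)=\mu(B)$.

On a general plane $L=\{\xi=0\}$, the sheaves $A_L$ and $B_L$ are stable by Barth's theorem \cite[\S3]{ha}, and $\phi(\xi)\colon A_L\to B_L$ is non-zero. So $B_L\simeq A_L$, and $B\simeq\sca_{y'}(l)$ by Remark~\ref{R:ay}. If $y=y'$, these maps $\phi(\xi)$ would be scalars and $\phi$ would have rank 1.

(b) By (a), a non-zero image has rank 1. It has degree at least 0, being a proper quotient of $\Omega_{\p^3}(1)$. So its saturation is generated by a global endomorphism of $A$.
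\end{proof}

From now on $E$ is a stable reflexive sheaf of rank $2\leq r\leq n$ on $\p^n$, $n\geq3$, and $H$ is a general hyperplane. We assume that $E_H$ is not stable, and we prove the following by induction on $n$:
\begin{itemize}
\item[$(\mathrm T_n)$] \emph{Either $r=n$ and $E$ is listed in Theorem~\emph{\ref{T:main}}, or $r=n-1$ and $E$ is a twisted nullcorrelation bundle.}
\end{itemize}

\section{The case of a destabilizing line bundle}\label{S:line}

Suppose that $E_H$ or $E_H^\vee$ has a rank 1 subsheaf of maximal slope. After twisting and dualizing, we may assume that
\[
\mu_{\max}(E_H)=0\qquad\text{and}\qquad\tH^0(E_H)\neq0\,.
\]
Then $c_1\leq0$ and $\tH^0(E)=0$. Choose a non-zero section $s$ of $p^*E\otimes q^*\sco(a)$, for some $a$. Any divisor on which $s$ vanishes comes from $\p^{n\vee}$, so we may assume that there is none. One has $a\geq1$.

We view $s(x,\cdot)$ as a homogeneous polynomial map $x^\perp\to E(x)$ of degree $a$. Equivalently, $s$ is a morphism $\varepsilon\colon S^a(\Omega(1))\to E$. The derivative of this polynomial map at $h$ is a morphism
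\[
j\colon\Omega(1)_H\lra E_H\,.
\]
It maps $\sco_H$ isomorphically onto $A:=\sco_H\,s$ and induces $\phi$ on the quotients. By Proposition~\ref{P:gauss}, $\Ker j$ is $0$ or $\sco_H(-1)$.

\begin{proposition}\label{P:inj}
Assume that $j$ is injective. Then $r=n$ and either $E\simeq\Omega(1)$, or $c_1=0$ and there is an exact sequence
\begin{equation}\label{E:jet}
0\lra\Omega(1)_H\overset{j}{\lra}E_H\lra\sco_L(1-c)\lra0\,,
\end{equation}
where $c=c_2$ and $L=L(H)$ is a hyperplane of $H$. If $n\geq4$, then $E$ is as in Theorem~\emph{\ref{T:main}(1)} or \emph{(2)}.
\end{proposition}

\begin{proof}
If $c_1=-1$, then $j$ is an isomorphism. If $c_1=0$, Lemma~\ref{L:omega}(a) gives \eqref{E:jet}. The module $\tH^1_*(\Omega(1)_H)$ is $k$, in degree $-1$, and $\tH^1_*(\sco_L)=0$ for $n\geq4$. So Lemmas~\ref{L:lift} and \ref{L:omega}(b) apply if $c_1=-1$ or $n\geq4$.
\end{proof}

\begin{proposition}\label{P:noninj}
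Assume that $\Ker j\simeq\sco_H(-1)$. Then $E$ is a nullcorrelation bundle $N$, or $n=3$ and $E\simeq S^2N$.
\end{proposition}

\begin{proof}
The image $F$ of $j$ has rank $n-1$ and degree 0. Its hull $E'$ is a saturated semistable subsheaf of $E_H$. Let $\omega$ be the skew form on $W$ that defines $\Ker\phi$. The embedding $\Ker j\to V^\vee\otimes\sco_H$ is a linear map $\tilde\omega\colon W\to V^\vee$ lifting $\omega$. The sheaf $F^\vee$ is the middle cohomology of the complex
\begin{equation}\label{E:cx}
0\lra\sco_H(-1)\lra V\otimes\sco_H\overset{\tilde\omega}{\lra}\sco_H(1)\,.
\end{equation}

\noindent{\bf Claim 1.}\quad \emph{If $r=n$, then $c_1=0$, $\omega$ has rank $2$ and $E_H/E'\simeq\sci_Z$ with $Z$ finite. If moreover $n=3$, then $Z$ is supported at the point $\p(\Ker\omega)$, or is empty.}

\emph{Indeed}, the sheaves $E'$ form a destabilizing family. Its differential is described by the bilinear form $\kappa(\theta,\theta')=\theta\theta's\bmod E'$ on $\Theta$, which is symmetric because $[\theta,\theta']s\in E'$. The radical of $\kappa$ contains $\Ker\phi$, so it equals $\Ker\phi$ by Proposition~\ref{P:gauss}. In particular, $\kappa$ is a non-zero section of $(S^2\Theta^\vee)(c_1)$. Hence $c_1=0$ and $\kappa$ is a quadratic form on $W^\vee$.

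The restriction of $\kappa$ to a general hyperplane $x^\perp$ has corank 1. So $\kappa$ has a 2-dimensional radical, this radical contains all the $\omega(x,\cdot)$, and $\omega$ has rank 2. Finally, if $x\in Z$, then $\kappa$ vanishes on $x^\perp$, so $x$ divides $\kappa\in S^2W$. This proves the claim.

\vskip2mm\noindent{\bf Case 1.}\quad $n\geq4$.

Suppose that $r=n$. Then $\tilde\omega$ has rank at most $3\leq\dim H$, so its components generate a saturated ideal. By \eqref{E:cx}, $\tH^1_*(F^\vee)=0$. Since $Z$ has codimension at least 3, dualizing gives an exact sequence $0\to\sco_H\to E_H^\vee\to F^\vee\to0$. This contradicts Lemma~\ref{L:lift} for $E^\vee$.

So $r=n-1$ and $E_H=E'$. If $\tilde\omega$ had rank 2, the semistable sheaf $F^\vee$ would have $n-1$ independent sections and would be trivial. This again contradicts Lemma~\ref{L:lift}. Hence $\tilde\omega$ vanishes in codimension at least 3, so $F$ is reflexive and $E_H=\Omega(1)_H/\sco_H(-1)$. By Lemmas~\ref{L:lift} and \ref{L:omega}(b), $E$ is a nullcorrelation bundle.

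\vskip2mm\noindent{\bf Case 2.}\quad $n=3$.

Let $v(h):=\p(\Ker\omega)\in H$. Away from $v(h)$, $E_H$ is an iterated extension of trivial line bundles. So $E$ is trivial on a general line. The fibres of $\gamma$ are curves in the planes $x^\vee$, and they are tangent to the field of planes $h\mapsto v(h)^\vee$.

\vskip2mm\noindent{\bf Claim 2.}\quad \emph{The components of a general fibre of $\gamma$ are open subsets of lines.}

\emph{Indeed}, let $Y\subset x_0^\vee$ be such a component. For general $x$, $E$ is trivial on the line $\ell$ joining $x_0$ and $x$. The planes $h\in Y\cap x^\vee$ contain $\ell$. The sections $s(\cdot,h)$ of $E_\ell$ are constant and are proportional at $x_0$, so they are proportional at $x$. Now apply Lemma~\ref{L:descent}.

\vskip2mm
The field of planes is defined by a section $\sigma$ of $\Omega_{\p^{3\vee}}(e+2)$, $e\geq0$, that vanishes on no divisor. The pairs $(h,\lambda)$, with $\sigma(h)\neq0$ and $\lambda$ a line tangent to the field at $h$, form an irreducible fourfold. By Claim 2 its map to the Grassmannian of lines has positive-dimensional fibres, so it is not dominant. But a general line has $e$ tangencies. Hence $e=0$ and $\sigma\in\bigwedge^2V$.

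If $\sigma$ had rank 2, the field would be tangent to a pencil of planes, and a general plane of this pencil would contradict Lemma~\ref{L:descent}. So $\sigma$ is nondegenerate, and $\gamma(x,\cdot)$ factors through the projection of $x^\vee$ from its pole $\sigma^{-1}(x)$. For general $x$ the components of $s(x,\cdot)$ are coprime. They are therefore polynomials in the linear forms vanishing at the pole. So $\varepsilon^\vee$ maps $E^\vee$ into $S^aN^\vee\subset S^aQ$, where $N$ is the nullcorrelation bundle of $\sigma^{-1}$. By stability, $E\simeq S^aN$ and $a=r-1$.
\end{proof}

\section{The case $n=3$}\label{S:three}

In this section $n=r=3$ and \eqref{E:jet} holds. One has $c\geq2$ by \cite[Thm.~4.2]{ehv}, and $c=2$ is case (3)(i). We assume that $c\geq3$ and put $G:=E^\vee$. The general plane $H$ avoids the singular points of $E$, and $\h^0(E_H)=1$. Restricting \eqref{E:jet} to $L$ gives an exact sequence
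\begin{equation}\label{E:onL}
0\lra\sco_L(-c)\lra2\sco_L\oplus\sco_L(-1)\lra E_L\lra\sco_L(1-c)\lra0\,.
\end{equation}
On any other line $\ell\subset H$, the bundle $E_\ell$ contains $2\sco_\ell\oplus\sco_\ell(-1)$ with colength 1. So $L$ is the only line of $H$ with $\tH^1(E_L)\neq0$.

It follows that the closure $Z$ of the family of the lines $L(H)$ is an irreducible surface in the Grassmannian, and that a general plane contains exactly one line of $Z$. Let $\delta$ be the number of lines of $Z$ through a general point. The Pl\"ucker degree of $Z$ is $\delta+1$.

\begin{lemma}\label{L:dual}
Either $\tH^0(G_H)=0$, or $G$ also satisfies \eqref{E:jet}, with the same $c$ and $L$. In particular, $\h^0(G_H)\leq1$.
\end{lemma}

\begin{proof}
If $\tH^0(G_H)\neq0$, then Section~\ref{S:line} applies to $G$. Its map $j$ is injective. Otherwise $G\simeq S^2N\simeq E$, and the two maps $j$ would have the same image because $\h^0(E_H)=1$. So $G$ satisfies \eqref{E:jet} with some line $L'$. On a line $\ell\neq L'$ of $H$, the bundle $G_\ell$ cannot contain $\sco_\ell(2)$. Hence $L'=L$.
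\end{proof}

\begin{proposition}\label{P:delta0}
If $\delta=0$, then $E$ is as in Theorem~\emph{\ref{T:main}(2)}.
\end{proposition}

\begin{proof}
The lines of $Z$ sweep out a surface, which must be a plane $H_0$. The component $\sco_L(-c)\to\sco_L(-1)$ in \eqref{E:onL} is non-zero. Otherwise the vectors of $V$ lying over $L$ would give two independent sections of $G_H=\Ker(Q_H\to\sco_L(c))$. So $E_L$ is the direct sum of $\sco_L(1-c)$ and a globally generated bundle.

The generic splitting type of the bundle $\sHom(E,\sco_{H_0})$ thus has a gap of at least 2 below its largest term $c-1$. The Grauert--M\"ulich theorem \cite[II, Thm.~2.1.4]{oss} gives a map $E\to\sco_{H_0}(1-c)$ that induces the last map of \eqref{E:onL}. Its kernel is reflexive and restricts to $\Omega(1)_H$ on $H$. Apply Lemma~\ref{L:lift} to this kernel, and then Lemma~\ref{L:omega}(b) to $E$.
\end{proof}

Assume from now on that $\delta\geq1$. Since $j$ is injective, $\varepsilon^\vee$ embeds $G$ in $S^aQ$. For general $x$ we may thus regard $G(x)$ as a net of forms of degree $a$ on the plane $x^\vee$. Let $L_1,\ldots,L_\delta$ be the lines of $Z$ through $x$, and let $z_i\in Q(x)$ be an equation of $L_i^\vee$ in $x^\vee$.

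\begin{lemma}\label{L:jac}
One has $c=3$ and $a\geq2$. For each $i$, the net $G(x)$ contains a non-zero multiple of $z_i^2$. Its Jacobian is $z_1\cdots z_\delta\,g$, up to a non-zero scalar, where $g$ is a form on $\p^{3\vee}$ independent of $x$.
\end{lemma}

\begin{proof}
The Jacobians form the section $\det j$ of $\sco_{\mathbb F}(1,3a-3)$. On a general $H$ this section is an equation of $L(H)$. So its divisor is the sum of the reduced divisor $\{(x,h)\mid x\in L\subset H\text{ for some }L\in Z\}$ and the pull-back of a divisor $\{g=0\}$. This gives the last assertion. The lines $L^\vee$ cover $\p^{3\vee}$, so $z_i$ does not divide $g$ for general $x$.

Now $\sco_L(c-1)\subset G_L\subset S^a(\sco_L(1)\oplus2\sco_L)$, and for $L=L_i$ the summand $\sco_L(1)$ is spanned at $x$ by $z_i$. So the net contains a non-zero multiple of $z_i^{c-1}$. Then $z_i^{c-2}$ divides the Jacobian, which forces $c=3$.
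\end{proof}

Put $M_l:=\tH^1(E(l))$, $d:=\dim M_{-1}$ and $m:=\dim M_{-2}$. For general $L\in Z$, let $\eta_L$ be the linear form $M_0\to\tH^1(\sco_L(-2))\simeq k$. It kills $hM_{-1}$ whenever $h$ vanishes on $L$. Let $\xi_h$ span the kernel $\tH^0(E_H)$ of $h\colon M_{-1}\to M_0$.

\begin{lemma}\label{L:modules}
\emph{(a)} For general $h$ and general $L\in Z$, the image of $\xi_h$ in $\tH^1(\sco_L(-3))$ is non-zero.

\emph{(b)} For general $h$, the cokernel of $h\colon M_{-1}\to M_0$ has dimension $1$ and its dual is spanned by $\eta_{L(H)}$. In particular, $\dim M_0=d$.

\emph{(c)} $M_{-2}$ injects into $\tH^1(\sco_L(-4))$ for general $L\in Z$. Moreover, $m\leq3$ and $d\leq m+3$.
\end{lemma}

\begin{proof}
(a) Let $x=H\cap L$. The values of $s(x,\cdot)$ span $E(x)$, so $s(x,h)$ has non-zero image in the fibre of $\sco_L(-2)$ at $x$. The connecting map from this fibre to $\tH^1(\sco_L(-3))$ is injective, and it sends this image to the image of $\xi_h$.

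(b) Multiplying by a suitable linear form, we get from (a) that $\eta_L\neq0$. By \eqref{E:jet}, $\tH^1(E_H)\simeq\tH^1(\sco_{L(H)}(-2))$. So $M_0\to\tH^1(E_H)\simeq k$ is surjective.

(c) By \eqref{E:jet}, $\h^1(E_H(-1))=3$ and $\tH^1(E_H(-2))$ injects into $\tH^1(\sco_L(-4))$. So it suffices to prove that $M_{-3}=0$. We show that $M_l\to\tH^1(E_H(l))\simeq\tH^1(G_H(-3-l))^\vee$ is zero for all $l\leq-3$.

If $\tH^0(G_H)=0$, then $\tH^1(G_H)=0$ by Riemann--Roch. So $G_H$ is 1-regular and all the targets vanish. Otherwise Lemma~\ref{L:dual} shows that the targets vanish for $l\leq-4$ and, by the proof of (b), that $\tH^1(G)\to\tH^1(G_H)$ is surjective. The images of $M_{-3}$ and $\tH^1(G)$ are orthogonal for the Serre pairing on $H$, because $\tH^2(\sco_{\p^3}(-3))=0$. This settles $l=-3$.
\end{proof}

\begin{proposition}\label{P:conics}
One has $a=2$ and $\delta\leq3$. If $\delta=3$, then $Z$ is unique up to a linear change of coordinates.
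\end{proposition}

\begin{proof}
Let $S\to Z$ be a resolution on which $L\mapsto[\eta_L]\in\p(M_0^\vee)$ is a morphism, and let $\Gamma$ be the nef divisor class that defines this morphism. Let $\scu\subset V\otimes\sco_S$ be the tautological rank 2 bundle, and put $P:=c_1(\scu^\vee)$ and $\Delta:=\Gamma-P$. Then $c_2(\scu^\vee)=1$ and $P^2=\delta+1$.

Following \cite{co}, consider the multiplication map
\[
\mu\colon M_{-1}\otimes\sco_{\p^{3\vee}}(-1)\lra M_0\otimes\sco_{\p^{3\vee}}\,.
\]
Its kernel is $q_*p^*E=\sco(-a)$, so its cokernel has $c_1=d-a$. Modulo torsion, the cokernel is a sheaf of rank 1 and degree $b\leq d-a$, which defines the rational map $h\mapsto[\eta_{L(H)}]$. The map $h\mapsto L(H)$ sends a general line $\ell^\vee$ birationally onto the curve of the lines of $Z$ that meet $\ell$. This curve has class $P$, so $b=\Gamma\cdot P$. Therefore
\begin{equation}\label{E:ineq}
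(a-2)+\delta+\Delta\cdot P\leq m\leq3\,.
\end{equation}

For $\xi\in M_{-1}$, the linear form $h'\mapsto\eta_L(h'\xi)$ on $V^\vee$ defines a section of $\scu(\Gamma)$. For $\xi=\xi_h$ this section is non-zero by Lemma~\ref{L:modules}(a). It lies in the kernel of $h\colon\scu(\Gamma)\to\sco_S(\Gamma)$. This kernel is $\sco_S(\Delta)$, since the section $h$ of $\scu^\vee$ has finitely many zeros. So we may take $\Delta$ effective.

Likewise, for $\zeta\in M_{-2}$, the form $(h',h'')\mapsto\eta_L(h'h''\zeta)$ defines a section of $S^2\scu(\Gamma)\simeq\sEnd_0(\scu)(\Delta)$. By Lemma~\ref{L:modules}(c), this bundle has $m$ sections that are linearly independent at a general point.

\vskip2mm\noindent{\bf Case 1.}\quad $\Delta\neq0$.

If $\Delta\cdot P=0$, then $\Delta^2=\Delta\cdot\Gamma\geq0$, which contradicts the Hodge index theorem. So $\Delta\cdot P\geq1$ and $\delta\leq2$.

Suppose that $a\geq3$. Then \eqref{E:ineq} gives $\delta=1$, $m=3$ and $\Gamma\cdot P=3$. So $Z$ is a quadric surface. Let $\Phi\subset S$ be the strict transform of a general line in a ruling of $Z$. Then $\sEnd_0(\scu)_\Phi\simeq\sco(1)\oplus\sco\oplus\sco(-1)$. Since $m=3$, we get $\Delta\cdot\Phi\geq1$, that is, $\Gamma\cdot\Phi\geq2$. Some plane section of $Z$ consists of two such lines, and $\Gamma$ is nef. So $\Gamma\cdot P\geq4$, a contradiction.

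\vskip2mm\noindent{\bf Case 2.}\quad $\Delta=0$.

We show that $m\leq\delta$, which gives $a=2$ by \eqref{E:ineq}. We may assume that $m\geq2$. Then some traceless endomorphism of $\scu$ is not nilpotent, and its determinant is a non-zero constant. So $\scu^\vee=\sco_S(P_1)\oplus\sco_S(P_2)$, with $P_1$, $P_2$ base point free and $P_1\cdot P_2=1$. Some other endomorphism is not diagonal, so we may assume that $P_2-P_1$ is effective. Then $P_2^2\geq1$, hence $P^2\geq3$ and $\delta\geq2$. If $m=3$, then $P_1-P_2$ is effective too, so $P_1=P_2$ and $\delta=3$.

\vskip2mm
Finally, let $\delta=3$. Then we are in Case 2 with $m=3$. As $P_1^2=1$, the system $|P_1|$ maps $S$ birationally onto $\p^2$. So $Z$ is defined by a 4-dimensional space $V^\vee\subset k^2\otimes k^3$ of sections generating $2\sco_{\p^2}(1)$. The annihilator of this space is a pencil of $2\times3$ matrices of constant rank 2. By Kronecker's normal form \cite[Ch.~XII]{ga}, all such pencils are equivalent.
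\end{proof}

Thus $G(x)$ is a net of conics containing $z_1^2,\ldots,z_\delta^2$. The image of $\varepsilon_H$ contains that of $j$, and it maps onto $\sco_L(-2)$. So $\varepsilon$ is surjective outside a finite set, and $G$ is saturated in $S^2Q$.

\begin{lemma}\label{L:delta2}
The case $\delta=2$ does not occur.
\end{lemma}

\begin{proof}
A surface of degree 3 lies in a hyperplane of $\p^5$. So the lines of $Z$ are isotropic for a non-zero skew form $\omega$ on $V$, and $z_1$, $z_2$ vanish at the point $\omega(x,\cdot)$ of $x^\vee$. Let $\partial\colon S^2Q\to Q(1)$ be differentiation in the direction of this point. Its kernel is the hull of $S^2N'$, where $N':=\Ker(\omega\colon Q\to\sco(1))$, and it has degree 0.

The Jacobian of a net $\langle z_1^2,z_2^2,f\rangle$ is $z_1z_2\,\partial f$, up to a scalar. By Lemma~\ref{L:jac}, $G\subset\widetilde G:=\partial^{-1}(g\,\sco(1))$ for a fixed non-zero $g\in V$. The sheaf $\widetilde G$ is saturated in $S^2Q$, of rank 4, with $c_1\leq1$. So $G$ is the kernel of a map $\lambda\colon\widetilde G\to\sco(1)$. Since $\tH^0(G)=0$, $\lambda$ is injective on global sections.

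If $\omega$ is nondegenerate, then $N'$ is a nullcorrelation bundle and $\Hom(S^2N',\sco(1))=0$. (Every vector of $N'(x)$ lies in the summand $\sco(1)$ of $N'$ on some isotropic line.) Then $G=S^2N'$ and the Jacobian is zero, a contradiction.

So we may assume that $\Ker\omega=\langle e_0,e_1\rangle$. Then $e_0^2,e_0e_1,e_1^2$ are sections of $\widetilde G$. If $g\in\Ker\omega$, then $gV$ also consists of sections, and $\h^0(\widetilde G)\geq5>\h^0(\sco(1))$, which is impossible.

We may therefore take $g=e_2$. Then $\lambda$ sends the sections $e_0^2,e_0e_1,e_1^2,e_2^2$ to independent linear forms $l_1,\ldots,l_4$. Since $\sum X_ie_i=0$ in $Q(1)$, the section $(X_0e_0+X_1e_1)^2-X_2^2e_2^2$ is divisible by $X_3$ in $\tH^0_*(S^2Q)$, hence in $\tH^0_*(\widetilde G)$. Consequently
\[
X_0^2l_1+2X_0X_1l_2+X_1^2l_3-X_2^2l_4\equiv0\pmod{X_3}\,.
\]
It follows that no $l_i$ involves $X_2$, which contradicts their independence.
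\end{proof}

\begin{lemma}\label{L:delta1}
If $\delta=1$, then $E$ is as in Theorem~\emph{\ref{T:main}(3)(iii)}. It is unique up to a linear change of coordinates and has $c_3=-2$.
\end{lemma}

\begin{proof}
The quadric $Z$ is cut out on the Grassmannian by a pencil of skew forms. As $Z$ is irreducible, the pencil is spanned by a nondegenerate form $\omega_1$ and a form $\omega_0$ of rank 2. Put $\nu:=\omega_1^{-1}\omega_0\in\mathrm{End}(V)$. The line of $Z$ through a general $x$ joins $x$ to $\nu x$. So $z_1$ is the value at $x$ of the vector field $z\in\tH^0(Q(1))$ defined by $\nu$.

The endomorphism $\nu$ has rank 2 and is annihilated by the Pfaffian of $t\omega_1-\omega_0$. So $\nu$ is a multiple of a projector, or $\nu^2=0$. Accordingly, the zero scheme $C$ of $z$ is a pair of skew lines, or the double line with ideal $(X_0^2,X_0X_1,X_1^2,X_0X_3-X_1X_2)$. In both cases $C$ is a divisor of type $(2,0)$ on a smooth quadric. Hence $\sci_C^2$ defines a Cohen--Macaulay curve $C'$ of degree 6.

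The section $z^2$ of $G(2)$ is a map $E\to\sco(2)$ whose composite with $\varepsilon$ has image $\sci_C^2(2)$. Since $\varepsilon$ is surjective outside a finite set and $C'$ is Cohen--Macaulay, the image of $E$ is also $\sci_C^2(2)$. The kernel $E'$ is reflexive of rank 2, with $\tH^0(E')=0$ and $c_1(E'(1))=c_2(E'(1))=0$. So $E'(1)$ is semistable with vanishing $c_1$ and $c_2$, hence trivial. This gives the extension.

Its class is a pair of sections of $\mathscr Ext^1(\sci_C^2(2),\sco(-1))=\omega_{C'}(1)$. They generate this sheaf exactly where $E$ is locally free. Let $\mathscr N$ be the normal bundle of $C$. There is an exact sequence
\[
0\lra\omega_C(1)\lra\omega_{C'}(1)\lra\mathscr N\otimes\omega_C(1)\lra0\,,
\]
whose last term is $\omega_{C'}(1)\otimes\sco_C$.

Suppose that $C$ is the double line, with support $\ell$. The image of $\sci_\ell^2$ in $\mathscr N^\vee_\ell=\sci_C/\sci_\ell\sci_C$ is $3\sco_\ell(-2)/2\sco_\ell(-3)\simeq\sco_\ell$. Since $\omega_C$ has degree $-2$ on $\ell$, there is a non-zero map $\omega_{C'}(1)\to\sco_\ell(-1)$. Then $E$ is singular along $\ell$, which is impossible for a reflexive sheaf.

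So $C=\p(V_0)\cup\p(V_1)$ with $V=V_0\oplus V_1$. On each line the sequence reads $0\to\sco(-1)\to\omega_{C'}(1)\to2\sco\to0$. The two sections must therefore form a basis of the space of sections over each line. They then generate everywhere, so $E$ is locally free.

These two spaces of sections are $V_1\otimes\det V_0^\vee$ and $V_0\otimes\det V_1^\vee$. The bundle $E$ is determined by the isomorphism between them that matches the two bases, and $\mathrm{GL}(V_1)$ acts transitively on such isomorphisms. Finally, $\chi(E)=\chi(\sci_C^2(2))=-4$ gives $c_3=-2$.
\end{proof}

If $\delta=3$, then $G(x)=\langle z_1^2,z_2^2,z_3^2\rangle$. So $Z$ determines $G$, and $E$ is unique up to coordinates by Proposition~\ref{P:conics}.

For $n=3$, a non-stable $E_H$ always falls under Section~\ref{S:line}. We have thus shown that, up to duality and coordinates, at most two sheaves with $c_2=3$ satisfy the hypotheses of Theorem~\ref{T:known}. Part (b) of that theorem provides two, with $|c_3|=6$ and $|c_3|=2$. So $\delta=1$ gives the duals of Coand\u{a}'s bundles with $c_3=2$, and $\delta=3$ gives the dual of the Schwarzenberger bundle. This proves $(\mathrm T_3)$, and Theorem~\ref{T:main} for $n=3$.

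\section{The case of no destabilizing line bundle}\label{S:higher}

Assume now that neither $E_H$ nor $E_H^\vee$ has a rank 1 subsheaf of maximal slope. As in Remark~\ref{R:standard}, choose a filtration $0\subset A_1\subset A_2\subset\cdots\subset E_H$ with stable torsion free factors of non-increasing slopes. The first and the last factor have rank at least 2, so $n\geq4$. Put $A:=A_1$ and $B:=E_H/A$, and let $\phi$ be the corresponding differential.

\begin{proposition}\label{P:reduction}
Either $n=r=4$ and the factors have ranks $2,2$, or $n=r=5$ and they have ranks $2,1,2$. In the second case, after a twist, all the factors have degree $0$, and the hulls of the two of rank $2$ restrict to the same nullcorrelation bundle on a general $\p^3\subset H$.
\end{proposition}

\begin{proof}
Let $\rho\geq2$ be the rank of $A$, and let $\rho'\leq n-2$ be the largest rank of a factor. By induction, all the factors remain stable on a general linear subspace of $H$ of dimension $\rho'+1$. Put $d:=\rho'+1$ if the hull of one of these restrictions is a twisted nullcorrelation bundle, and $d:=\rho'$ otherwise. By induction again, all the factors are stable on a general $\Lambda\simeq\p^d\subset H$.

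One has $\Theta_\Lambda\simeq(n-1-d)\sco_\Lambda\oplus\Omega_\Lambda(1)$. At a general point $x$, the trivial summand is a general subspace of $\Theta(x)$ of its dimension. By Proposition~\ref{P:gauss} it meets the kernel of $\phi$ trivially. So
\begin{equation}\label{E:hom}
\dim\Hom(A_\Lambda,B_\Lambda)\geq n-1-d\,.
\end{equation}
Hence at least $n-d$ of the factors, $A$ included, have hull isomorphic to $A_\Lambda$ on $\Lambda$.

\vskip2mm\noindent{\bf Case 1.}\quad $\rho'>\rho$.

Then $\rho(n-d)\leq n-\rho'$ and $2\leq\rho\leq n-\rho'$. This forces $d=\rho'+1$ and $\rho=n-\rho'=2$. So, after a twist, the hull of $B$ is a nullcorrelation bundle $N$ on $H$, and $\dim H\geq5$.

Let $L$ be a general hyperplane of $H$, with pole $v$. Then $A_L$ is stable and $\phi$ gives a non-zero map $A_L\to N_L$. The fibre $N(x)$ is the symplectic orthogonal of $x$, modulo $x$. The image of $v$ and its orthogonal define a filtration of $N_L$ with three stable factors of degree 0. Two of them have rank 1. The hull of the third is the reflexive pull-back of a nullcorrelation bundle under the projection from $v$, so it is singular at $v$. The sheaf $A_L$ must be this hull. But $v$ is a general point of $H$, so $A$ is locally free at $v$. This is a contradiction.

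\vskip2mm\noindent{\bf Case 2.}\quad $\rho'=\rho$.

Then $\rho(n-d)\leq n$. Dualizing $E$, we see from Case 1 that the last factor also has rank $\rho$, so $2\rho\leq n$. If $d=\rho$, these inequalities give $\rho=2$ and $n=4$. If $d=\rho+1$, they give $\rho\leq3$; as $\rho$ is then even, $\rho=2$ and $n\leq6$.

Let $n\in\{5,6\}$. Then $d=3$ and there are exactly $n-3$ factors of rank 2. After a twist, their hulls all restrict to the same nullcorrelation bundle $N$ on $\Lambda$. It remains to exclude the possibility that there is no other factor. In that case \eqref{E:hom} shows that the hull of $B_\Lambda$ is $(n-4)N$. By Lemma~\ref{L:ranktwo}(b), each component $\Theta_\Lambda\to\sEnd(N)$ of $\phi$ has scalar values. So $\phi$ has rank at most $n-4$, which contradicts Proposition~\ref{P:gauss}.
\end{proof}

\section{The case $n=4$}\label{S:four}

\begin{proposition}\label{P:examples}
The three sheaves in Theorem~\emph{\ref{T:main}(4)} are reflexive and stable, and their restrictions to a general hyperplane are not stable.
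\end{proposition}

\begin{proof}
The two matrices drop rank along a conic and along a line, respectively. So their cokernels are reflexive. The columns of the first matrix are linearly independent on the plane $X_0=X_2=0$, and those of the second on the plane $X_1=X_0-X_3=0$. Hence $E_\Lambda\simeq2\T_\Lambda(-1)$ for a general plane $\Lambda$. The same holds for the monad, because $\bigwedge^2Q_\Lambda\simeq\sco\oplus2\T_\Lambda(-1)\oplus\sco(1)$ and $\alpha$, $\beta$ cancel the outer summands.

If $E$ were not stable, it would therefore contain some $\sca_\ell$, by Remark~\ref{R:ay}. The kernel of $V^\vee\otimes\tH^0(E)\to\tH^0(E(1))$ would then contain a tensor of rank 3. In case (i) this kernel is spanned by the two rows, and every non-zero combination of them has rank 4. In case (ii), $\tH^0(E)$ is the orthogonal of $\beta$ in $\bigwedge^2\langle e_0,\ldots,e_3\rangle$, modulo $\alpha$. It injects into $E(x)$ when $X_4(x)\neq0$, so the kernel is zero. Thus $E$ is stable.

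In case (i), $H$ contains a point $y$ where a combination of the rows vanishes. This gives a non-zero map $\sca_y\to E_H$. In case (ii), the kernel of $\beta$ on $\bigwedge^2(\T_H(-1))\subset\bigwedge^2Q_H$ has rank 2 and degree at least 1, and it injects into $E_H$.
\end{proof}

\begin{proposition}\label{P:four}
In the first case of Proposition~\emph{\ref{P:reduction}}, $E$ is as in Theorem~\emph{\ref{T:main}(4)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:gauss} and Lemma~\ref{L:ranktwo}(a) there is, after a twist, an exact sequence
\begin{equation}\label{E:four}
0\lra\sca_y\lra E_H\lra\sca_{y'}\lra T\lra0\,,\qquad y\neq y'\,.
\end{equation}
On a general plane $\Lambda\subset H$, the map $\phi$ gives an isomorphism $(\sca_y)_\Lambda\to(\sca_{y'})_\Lambda$ that factors through $B_\Lambda$. So $T$ has finite length and $E_\Lambda\simeq2\T_\Lambda(-1)$.

Since $E_H$ is reflexive, at each closed point $z$ the local cohomology group $\tH^0_z(T)=\tH^1_z(B)$ injects into $\tH^2_z(\sca_y)$. The latter is $k$ for $z=y$, and is zero otherwise. So either $T=0$ and $E_H$ is singular at $y$, or $T=\sco_y$ and $E_H$ is locally free at $y$. The same applies to $G:=E^\vee(1)$, with $y$ and $y'$ interchanged. Up to duality, there are two cases.

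\vskip2mm\noindent{\bf Case 1.}\quad $T=0$.

By \eqref{E:four} and Remark~\ref{R:lift}, $E$ is the cokernel of an injection $k^2\otimes\sco(-1)\to6\sco$. The corresponding map $k^2\otimes V\to k^6$ is surjective, since $E$ has no trivial summand. Let $R$ be its 4-dimensional kernel. For $0\neq u\in k^2$ one has $\dim R\cap(u\otimes V)\leq1$, since otherwise there would be a non-zero map $\sca_\ell\to E$ for some line $\ell$.

The sheaf $E$ is singular at $x$ exactly when $u\otimes x\in R$ for some $u\neq0$. Its singular locus meets $H$, so it is infinite. Hence each $u$ determines exactly one such point $x(u)$, and $x(u)$ is not constant.

The pencil of maps $R\to(k^2/ku)\otimes V$ therefore has constant rank 3. Its Kronecker normal form has one block of size $(e+1)\times(e+2)$, where $e\geq1$ is the degree of $x(u)$, and two blocks of sizes $(f_i+1)\times f_i$, with $e+f_1+f_2=2$. So there are at most two pencils up to equivalence. By Proposition~\ref{P:examples}, they give the two sheaves of (4)(i).

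\vskip2mm\noindent{\bf Case 2.}\quad $T\neq0$ \emph{for both} $E$ \emph{and} $G$.

Then $E_H$ is locally free. One has $\h^1(E_H(l))=1$ for $l=-2,-1$, and $\h^1(E_H(l))=0$ for all other $l$. This follows from \eqref{E:four} for $l\geq-2$, and from Remark~\ref{R:lift} for $l\leq-3$. The same holds for $G_H$. By duality, $\h^2(E_H(l))$ is 1 for $l=-4,-3$, and is 0 otherwise.

Put $R_l:=\Ext^1(E,\sco(l))\simeq\tH^3(E(-l-5))^\vee$. There are exact sequences $R_{l-1}\to R_l\to\tH^1(G_H(l-1))$. So $R_l=0$ for $l\leq-2$, $\dim R_{-1}\leq1$ and $\dim R_0\leq\dim R_{-1}+1$. A non-zero element of $R_{-1}$ would be killed by three independent linear forms. It would then come from a non-zero map $E\to\sca_\ell$, contrary to stability. So $R_{-1}=0$ and $\dim R_0\leq1$.

The same argument for $G$ gives $\tH^1(E(-2))\subset\Ext^1(G,\sco(-1))=0$. The restriction sequences now yield $\h^1(E(-1))\leq1$, $\tH^2(E(l))=0$ for $l\geq-1$, and
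\[
\h^2(E(-2))\leq1\,,\qquad\h^2(E(-3))=1+\h^2(E(-2))\,.
\]

We assert that $\tH^2(E(-2))=0$. \emph{Indeed}, an element of the dual space $\Ext^2(E,\sco(-3))$ is killed by the equations of some line $\ell$, because $\dim\Ext^2(E,\sco(-2))\leq2$. So it comes from $\Ext^1(E,\sca_\ell(-2))$. This group vanishes, by the Koszul sequence $0\to\sca_\ell(-2)\to3\sco(-1)\to\sci_\ell\to0$, since $\Hom(E,\sci_\ell)=R_{-1}=0$.

Hence $\h^2(E(-3))=1$. The exact sequence
\[
0\lra\tH^2(E(-4))\lra\tH^2(E(-3))\lra\tH^2(E_H(-3))\lra R_{-1}^\vee=0
\]
gives $\tH^2(E(-4))=0$, and then $\tH^2(E(-5))=0$. So, for $-5\leq l\leq-1$, the only groups $\tH^i(E(l))$ that can be non-zero are $\tH^1(E(-1))$, $\tH^2(E(-3))$ and $\tH^3(E(-5))$. Each has dimension at most 1. Since $E$ has rank 4, Beilinson's theorem \cite{be} for $E(-1)$ shows that $E$ is the cohomology of a monad
\[
0\lra\sco\overset{\alpha}{\lra}\Omega^2_{\p^4}(3)\simeq{\textstyle\bigwedge^2}Q\overset{\wedge\beta}{\lra}\sco(1)\lra0\,,
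\]
with $\alpha,\beta\in\bigwedge^2V$ and $\alpha\wedge\beta=0$.

A bivector of rank 2 vanishes along a line, as a section of $\bigwedge^2Q$. As $\wedge\beta$ is surjective and $E_H$ is locally free, both $\alpha$ and $\beta$ have rank 4. The relation $\alpha\wedge\beta=0$ forces them to lie in $\bigwedge^2V'$ for the same 4-dimensional space $V'$. Rescale them so that $\alpha\wedge\alpha=-\beta\wedge\beta$. Then $\alpha+\beta$ and $\alpha-\beta$ are decomposable and have non-zero product. This is (4)(ii).
\end{proof}

\section{The case $n=5$}\label{S:five}

\begin{proposition}\label{P:five}
In the second case of Proposition~\emph{\ref{P:reduction}}, one has $E\simeq\bigwedge^2_0N$.
\end{proposition}

\begin{proof}
The filtration $A\subset A_2\subset E_H$ is unique, since $E_H$ has no rank 1 subsheaf or quotient of degree 0. So we may take $U$ open in $\p^{5\vee}$.

Let $\phi'\colon\Theta\to\sHom(A,E_H/A_2)$ be induced by $\phi$. By Lemma~\ref{L:ranktwo}(b), applied on a general $\p^3\subset H$, it has rank at most 1. But $\phi$ has rank at least 3 and $\sHom(A,A_2/A)$ has rank 2. So $\phi'$ has rank 1 and $\phi$ has rank 3. The image of $\phi'$ has degree 0. Hence $\Ker\phi'$ is the kernel $\Theta_v$ of the map $\Theta\to\sco_H$ given by a point $v\in H$.

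The sheaf $\Ker\phi\simeq\sco_H(-1)$ is given by a skew form $\omega_H$ on $W$ whose kernel contains $v$. The quotient $\Theta_v/\Ker\phi$ has degree 0 and embeds in $A^\vee\simeq A$, so its hull is $A$. As $A$ is stable, $\omega_H$ has rank 4. Thus, away from $v$, $A$ is the pull-back of the nullcorrelation bundle of $\omega_H$ on $\p(W/v)$.

\vskip2mm\noindent{\bf Claim 1.}\quad \emph{Up to scalars, the forms $\omega_H$ are the restrictions of a nondegenerate form $\omega$ on $V$.}

\emph{Indeed}, for general $H$ and $H'$, the bundle $A_{H\cap H'}$ is the hull of each rank 2 Jordan--H\"older factor of $E_{H\cap H'}$. So $\omega_H$ and $\omega_{H'}$ are proportional on $H\cap H'$. Fix three general hyperplanes $H_i$, and scale their forms so that they agree on $H_1\cap H_2\cap H_3$. They then agree on the pairwise intersections, and glue to a form $\omega$ on $V$. For a fourth general $H$, scale $\omega_H$ so that it agrees with $\omega$ on the line $H\cap H_1\cap H_2\cap H_3$. Then $\omega_H-\omega|_W$ vanishes on three independent hyperplanes of $W$, so it is zero.

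Suppose that $\omega$ is degenerate. Then it has rank 4 and $v=H\cap\p(\Ker\omega)$. The level sets of the map $h\mapsto v$ are the hyperplanes $v^\vee$. So the sheaves $\Theta_v$ form an involutive distribution on $\mathbb F_U$. Let $\psi$ be the differential of the family $A_2$. It has rank at least 3, so it is non-zero on $\Theta_v$. For vector fields $\theta,\theta'$ in $\Theta_v$, the bracket $[\theta,\theta']$ maps $A$ into $A_2$. This means that
\[
\psi(\theta)\circ\phi(\theta')=\psi(\theta')\circ\phi(\theta)\colon\ A\lra A_2/A\lra E_H/A_2\,.
\]
At a general point, and for general $\theta$ and $\theta'$, the linear forms $\phi(\theta)$ and $\phi(\theta')$ are independent and $\psi(\theta)\neq0$. This is a contradiction, and the claim is proved.

\vskip2mm
Thus $v$ is the pole of $H$. Let $\Pi=\p(\widehat\Pi)$ be a general Lagrangian plane and $H$ a general hyperplane containing it. Then $v\in\Pi$. Away from $v$ one has $A_\Pi\simeq\sco(1)\oplus\sco(-1)$. The summand $\sco(1)$, which we call $M_H$, has fibre $\widehat\Pi/\langle x,v\rangle$ at $x$.

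\vskip2mm\noindent{\bf Claim 2.}\quad \emph{The subsheaf $M_H\subset E_\Pi$ does not depend on $H$.}

\emph{Indeed}, the stabilizer of $v$ in $\mathrm{Sp}(V)$ is transitive on $H\setminus\{v\}$. By Kleiman's transversality theorem, $\Pi$ meets the singular loci of $E_H$ and of its factors in a finite set, which we remove. A tangent vector to $\Pi^\vee$ at $h$ is a linear form vanishing on $\Pi$, hence at $v$. So it is a section of $\Theta_v$ along $\Pi$. The derivative of $M_H$ in this direction is therefore a map $M_H\to(A_2)_\Pi/M_H$. Its target is an extension of $\sco$ by $\sco(-1)$, so the map is zero.

\vskip2mm
Let $\mathbb I$ be the variety of pairs $(x,\Pi)$ with $\Pi$ Lagrangian and $x\in\Pi$. The fibres of $\pi\colon\mathbb I\to\p^5$ are 3-dimensional quadrics. By Claim 2, the sheaves $M_H$ define a saturated invertible subsheaf $\scm\subset\pi^*E$. Let $N$ be the nullcorrelation bundle of $\omega$, and let $\scm_0\subset\pi^*\bigwedge^2_0N$ be the line bundle with fibre $\bigwedge^2(\widehat\Pi/x)$.

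Both $\scm$ and $\scm_0$ have degree 1 on the planes $\Pi$. A general line in a general fibre of $\pi$ consists of the planes $\Pi$ through $x$ and a second point $v$. These planes all lie in the hyperplane with pole $v$. On this line both sheaves are isomorphic to the line bundle $\widehat\Pi/\langle x,v\rangle$, which has degree $-1$. These two degrees determine an element of $\mathrm{Pic}\,\mathbb I\simeq\mathbb Z^2$, so $\scm\simeq\scm_0$.

We obtain a non-zero map $E^\vee\to\pi_*\scm_0^\vee=(\bigwedge^2_0N)^\vee$ between stable reflexive sheaves of slope 0. It is an isomorphism.
\end{proof}

Propositions~\ref{P:inj}, \ref{P:noninj}, \ref{P:reduction}, \ref{P:four} and \ref{P:five} prove $(\mathrm T_n)$ for $n\geq4$. This completes the proof of Theorem~\ref{T:main}.

\end{document}
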